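\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ep{\epsilon}

\begin{document}

\title{Optimal Bounds on $2\times n$ Bell Inequalities by\\ Classical Fraction and Fraction of Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When one of two parties has only two inputs, quantum correlations cannot reach the algebraic bound of a nontrivial Bell inequality. Joshi et al.\ [Phys.\ Rev.\ A {\bf 92}, 032329 (2015)] showed that they miss it by a relative amount of order at least $1/(kl^3)$, where $l$ is the number of outcomes of that party and $k$ is the number of outcomes of the other. We find the optimal order, which is $l^{-2/3}$. Every quantum box with $2\times n$ inputs has {\it classical fraction} at least $l^{-2/3}/6$, independently of $k$, $n$ and the dimension, and we construct boxes with $2\times6$ inputs that match this up to a constant. If only one of the two measurements is limited to $l$ outcomes, the optimal order is $1/l$. We also compute the least {\it fraction of determinism}, exactly for even $k$ and within a factor of two in general. For two binary measurements the least classical fraction is $2-\sqrt2$, and the universal bound reproduces Tsirelson's.
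\end{abstract}

\maketitle

\section{Introduction}

Measurements on entangled states violate Bell inequalities \cite{Bell}, and in pseudo-telepathy games the violation is as large as algebra allows. This happens exactly when the statistics contain no local component in the sense of Elitzur, Popescu and Rohrlich \cite{EPR2,Liu}. Gisin, M\'ethot and Scarani \cite{GMS} showed that it cannot happen when one party, say Bob, has only two inputs. With many outcomes, however, one can come arbitrarily close \cite{Zohren}. This paper determines how close.

Let Bob's measurements have $l$ outcomes and Alice's have $k$. Joshi et al.\ \cite{Joshi} used a reverse triangle inequality to prove that every quantum box with $2\times n$ inputs contains a deterministic box with weight at least $0.1134/(2kl^3)$. This gives a universal bound on all $2\times n$ Bell inequalities, and they suggested improving it by means of the full classical fraction. Man\v{c}inska and Vidick \cite{MV} studied a $2\times2$ game built from many copies of Hardy's paradox \cite{Hardy}. They showed that strategies with $l$ answers lose with probability $\Omega(l^{-2})$, and gave strategies that lose with probability $O(l^{-0.13})$. To our knowledge the gap between these exponents has remained open. Other lower bounds on the classical fraction, such as the recent ones of Renner et al.\ \cite{Renner}, allow any number of inputs but restrict the state.

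We show that the optimal exponent for $2\times n$ inputs is $2/3$. The lower bound comes from an inequality which says that, when the classical fraction is small, the mean of any operator on Bob's side is small compared with certain second moments. We apply it first to the identity and then to the resulting second moments. The matching boxes are built on a ladder of levels, in which subspace states alternate with weakly entangled Hardy pairs. Maximally entangled states cannot attain this exponent.

Section \ref{sec:prelim} contains the definitions and Section \ref{sec:summary} the results. Sections \ref{sec:CF} and \ref{sec:FOD} treat the classical fraction and the fraction of determinism. Binary outcomes for Bob are considered in Section \ref{sec:binary}, and Section \ref{sec:concl} concludes. The optimal boxes and the remaining proofs are in the Appendices.

\section{Preliminaries}\label{sec:prelim}

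\subsection{Definitions}

{\bf Box:} A box is a family of distributions $P=\{p(a,b|x,y)\}$. Alice has inputs $x=1,\dots,n$, each with at most $k$ outcomes. Bob has input $y=1$ with outcomes $i\in I$, and input $y=2$ with outcomes $j\in J$. We put $l_1=|I|$, $l_2=|J|$ and $l_{\min}=\min\{l_1,l_2\}$.

{\bf Quantum box (QM box):} This is a box obtained by local POVMs on a shared state. By Naimark dilation we take Bob's measurements $\{E_i\}$ and $\{F_j\}$ to be projective. If $\rho$ is his reduced state, then
\be\label{eq:box}
\begin{split}
p(a,i|x,1)&=\tr\sigma_{a|x}E_i,\\
p(a,j|x,2)&=\tr\sigma_{a|x}F_j,
\end{split}
\ee
where $\sigma_{a|x}\ge0$ and $\sum_a\sigma_{a|x}=\rho$. We call such a decomposition an {\it ensemble}. Conversely, in finite dimension Alice can prepare any ensemble of $\rho$ by measuring a fixed purification \cite{HJW}, so any $n$ ensembles define a QM box. We write $p_i=\tr\rho E_i$, $q_j=\tr\rho F_j$, $E_S=\sum_{i\in S}E_i$ and $F_T=\sum_{j\in T}F_j$. The symbol $\|\cdot\|$ denotes the operator norm.

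{\bf Fraction of determinism (FOD):} $FOD(P)$ is the largest $c$ such that $cD\le P$ entrywise for some local deterministic box $D$.

{\bf Classical fraction (CF):} $CF(P)$ is the maximum of $\sum_Dc_D$ over weights $c_D\ge0$ with $\sum_Dc_DD\le P$. The remainder is automatically a multiple of a non-signalling box, so these definitions agree with those of \cite{Joshi}. Clearly $FOD\le CF$.

Linear programming duality gives
\be\label{eq:dual}
CF(P)=\min_{f,g\ge0}\ \sum_x C_x,
\ee
where
\be\label{eq:cost}
\begin{split}
C_x={}&\sum_{a,i}f_{xa}(i)\,p(a,i|x,1)\\
&+\sum_{a,j}g_{xa}(j)\,p(a,j|x,2).
\end{split}
\ee
The minimum is subject to $\sum_xw_x(i,j)\ge1$ for all $i,j$, with
\be\label{eq:w}
w_x(i,j)=\min_a\,[f_{xa}(i)+g_{xa}(j)].
\ee

\subsection{The Role of the Classical Fraction}

For a linear function $\beta$ of the box, let $\beta_{alg}$ be its maximum over all boxes and $\beta_{det}$ its maximum over local deterministic ones. The following known fact (see \cite{ABM}) shows that the best universal bound on Bell inequalities is governed by the least classical fraction.

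\begin{prop}\label{prop:bell}
For every $\beta$,
\be\label{eq:bell}
\beta(P)\le\beta_{alg}-CF(P)\,(\beta_{alg}-\beta_{det}).
\ee
If $CF(P)<1$, equality holds for some $\beta$ with $\beta_{alg}>\beta_{det}$.
\end{prop}

The inequality follows by evaluating $\beta$ on an optimal decomposition of $P$. For equality, take $\beta=-\sum_xC_x$ with optimal $f,g$. Then $\beta(P)=-CF$, $\beta_{det}\le-1$ and $\beta_{alg}=-u$ with $0\le u\le CF$. Hence $(\beta_{alg}-\beta(P))/(\beta_{alg}-\beta_{det})\le(CF-u)/(1-u)\le CF$.

\section{Summary of the Results}\label{sec:summary}

Our main result consists of a lower bound and of boxes showing that it is optimal.

\begin{thm}\label{thm:main}
Every QM box with $2\times n$ inputs satisfies
\be\label{eq:main}
CF\ge\max\left\{\frac1{6\,(l_1l_2)^{1/3}},\ \frac1{2\,l_{\min}}\right\}.
\ee
\end{thm}

\begin{thm}\label{thm:opt}
Let $l\ge2$.
\begin{itemize}
\item[1)] There is a QM box with $n=6$ and $l_1=l_2=l$ such that $CF\le252\,l^{-2/3}$.
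\item[2)] There is a QM box with $n=2$, $l_1=2^{l-1}$ and $l_2=l$ such that $CF<8/(l+1)$.
\end{itemize}
\end{thm}

Thus the least classical fraction is $\Theta(l^{-2/3})$ when both of Bob's measurements have $l$ outcomes, and $\Theta(1/l)$ when only one of them is restricted. In the first case every Bell expression obeys
\be\label{eq:universal}
\beta_{qm}\le\beta_{alg}-\frac{\beta_{alg}-\beta_{det}}{6\,l^{2/3}}.
\ee
By Proposition \ref{prop:bell}, only the constant can be improved in a bound of this form that depends on $l$ alone. For the game of \cite{MV}, \eqref{eq:universal} raises the lower bound on the losing probability from $\Omega(l^{-2})$ to $\Omega(l^{-2/3})$.

For the fraction of determinism, put
\be
h(l)=l-\sqrt{l(l-1)}>\tfrac12 .
\ee

\begin{thm}\label{thm:fod}
Every QM box with $2\times n$ inputs satisfies
\be\label{eq:fod}
FOD\ge\frac{h(l_1)+h(l_2)}{2k\,l_1l_2}>\frac1{2k\,l_1l_2}.
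\ee
If $k$ is even and $l_1=l_2\ge2$, some QM box attains the first bound. For all $k,l_1,l_2\ge2$, some local box has $FOD\le1/(k\,l_1l_2)$.
\end{thm}

The bound of \cite{Joshi} is $0.1134/(2k\,l\,l_1l_2)$ with $l=\max\{l_1,l_2\}$, so \eqref{eq:fod} is larger by a factor of more than $8l$.

\begin{thm}\label{thm:binary}
If $l_1=l_2=2$, every QM box has $CF\ge2-\sqrt2$, for all $n$ and $k$. This value is attained.
\end{thm}

{\bf Example:} For CHSH, $\beta_{alg}=4$ and $\beta_{det}=2$. The best estimate in \cite{Joshi} is $\beta_{qm}\le3.9439$. Theorem \ref{thm:binary} gives $\beta_{qm}\le2\sqrt2$, which is Tsirelson's bound \cite{Tsirelson}.

\section{Classical Fraction in QM}\label{sec:CF}

We first express CF through what Alice's outcome tells her about Bob's. Let $\Omega\subset I\times J$. We say that an ensemble $\{\sigma_a\}$ {\it avoids $\Omega$ with error $\ep$} if there are rectangles $S_a\times T_a$, possibly empty and all disjoint from $\Omega$, such that
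\be\label{eq:avoid}
\sum_a\tr\sigma_a(\id-E_{S_a})+\sum_a\tr\sigma_a(\id-F_{T_a})=\ep .
\ee
The next three lemmas are proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:cover}
Consider a QM box.
\begin{itemize}
\item[1)] If the $x$-th ensemble avoids $\Omega_x$ with error $\ep_x$, and the sets $\Omega_x$ cover $I\times J$, then $CF\le\sum_x\ep_x$.
\item[2)] There are finitely many sets $\Omega_\alpha$, each avoided by one of Alice's ensembles with some error $\ep_\alpha$, and weights $c_\alpha>0$, such that
\[
W:=\sum_\alpha c_\alpha1_{\Omega_\alpha}\ge1,\quad
\ep:=\sum_\alpha c_\alpha\ep_\alpha\le2\,CF .
\]
\end{itemize}
\end{lemma}

Fix the family given by part 2) and put $m_\alpha=1_{\Omega_\alpha}/W$. Then
\be\label{eq:m}
0\le m_\alpha\le1,\qquad\sum_\alpha c_\alpha m_\alpha^2\le\sum_\alpha c_\alpha m_\alpha=1 .
\ee
We use these functions to split an arbitrary bounded operator $Z$ on Bob's space as $Z=\sum_\alpha c_\alpha Z_\alpha$, where
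\be
Z_\alpha=\sum_{i,j}m_\alpha(i,j)\,E_iZF_j .
\ee
The second moments of the splitting are
\be
\Phi(Z)=\sum_\alpha c_\alpha Z_\alpha Z_\alpha^\dagger,\quad
\Psi(Z)=\sum_\alpha c_\alpha Z_\alpha^\dagger Z_\alpha .
\ee
Each $Z_\alpha$ is supported on a set that Alice can avoid, and this forces its mean to be small.

\begin{lemma}\label{lem:key}
For every $Z$,
\[
|\tr\rho Z|\le\sqrt{\ep\,\tr\rho\,[\Phi(Z)+\Psi(Z)]}+\frac\ep2\max_\alpha\|Z_\alpha\| .
\]
\end{lemma}

The numbers of outcomes enter only through the following estimate.

\begin{lemma}\label{lem:norm}
If $\|E_iZ\|\le r$ for all $i$, then $\|Z_\alpha\|^2$, $\|\Phi(Z)\|$ and $\|\Psi(Z)\|$ are at most $l_1r^2$, and $\|E_i\Phi(Z)E_i\|\le r^2$.

If $\|ZF_j\|\le r$ for all $j$, then the same three quantities are at most $l_2r^2$, and $\|F_j\Psi(Z)F_j\|\le r^2$.
\end{lemma}

With $Z=\id$ these lemmas give a bound of order $1/l_{\min}$. To do better we apply them again, to $\Phi(\id)$ and $\Psi(\id)$.

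\medskip
{\bf Proof of Theorem \ref{thm:main}.} {\it First bound.} Put $\Lambda=\sqrt{l_1l_2}$. Both halves of Lemma \ref{lem:norm} apply to $Z=\id$ with $r=1$. Hence $\|\id_\alpha\|^2\le l_{\min}$ and $0\le\Phi(\id)\le l_{\min}\id$, and therefore
\[
\|E_i\Phi(\id)\|^2=\|E_i\Phi(\id)^2E_i\|\le l_{\min}\|E_i\Phi(\id)E_i\|\le l_{\min}.
\]
In the same way $\|\Psi(\id)F_j\|^2\le l_{\min}$.

Now use the first half of Lemma \ref{lem:norm} for $Z=\Phi(\id)$ and the second half for $Z=\Psi(\id)$, with $r^2=l_{\min}$. In both cases $\|Z_\alpha\|^2$, $\|\Phi(Z)\|$ and $\|\Psi(Z)\|$ are at most $\Lambda^2$. Lemma \ref{lem:key} gives
\be
\tr\rho\,[\Phi(\id)+\Psi(\id)]\le2\Lambda\left(\sqrt{2\ep}+\frac\ep2\right).
\ee
Inserting this into Lemma \ref{lem:key} for $Z=\id$, we obtain
\be
1\le\sqrt{2\sqrt2\,\Lambda\ep^{3/2}+\Lambda\ep^2}+\frac\ep2\sqrt{l_{\min}} .
\ee
Write $\ep=\delta\Lambda^{-2/3}$. Since $1\le l_{\min}\le\Lambda$,
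\be
1\le\sqrt{2\sqrt2\,\delta^{3/2}+\delta^2}+\frac\delta2 .
\ee
The right side is below $0.98$ for $\delta\le1/3$. Thus $\delta>1/3$, and $CF\ge\ep/2\ge\Lambda^{-2/3}/6$.

{\it Second bound.} To get the constant $1/2$ we build a local model from the Kirkwood--Dirac quasiprobabilities \cite{KD}. For $\sigma=\sigma_{a|x}$ define
\be
\nu_x(a,i,j)=\frac{|\tr\sigma E_iF_j|^2}{\tr\sigma F_j+l_1\tr\sigma E_iF_jE_i},
\ee
and let $\mu_{ij}$ be the same expression with $\sigma=\rho$. A vanishing denominator forces a vanishing numerator, and we then set the quotient to zero.

The $F_j$ are orthogonal for the positive semidefinite form $\langle A,B\rangle=\tr\sigma A^\dagger B$. Keeping only the first term of the denominator, Bessel's inequality gives
\be\label{eq:marg1}
\sum_j\nu_x(a,i,j)\le\langle E_i,E_i\rangle=p(a,i|x,1).
\ee
Next, $\tr\sigma E_iF_j=\langle F_jE_i,F_j\rangle$, so the numerator is at most $\tr(\sigma E_iF_jE_i)\tr(\sigma F_j)$. Hence $\nu_x(a,i,j)\le\tr(\sigma F_j)/l_1$ and
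\be\label{eq:marg2}
\sum_i\nu_x(a,i,j)\le p(a,j|x,2).
\ee
Finally we use $\sum_s|u_s|^2/v_s\ge|\sum_su_s|^2/\sum_sv_s$, first over $a$ and then over $(i,j)$. This gives, for every $x$,
\be\label{eq:mu}
\sum_a\nu_x(a,i,j)\ge\mu_{ij},\qquad\sum_{i,j}\mu_{ij}\ge\frac1{2l_1}.
\ee

Give the hidden variable $(i,j)$ the weight $\mu_{ij}$. Bob outputs $i$ or $j$ according to his input. On input $x$, Alice outputs $a$ with probability proportional to $\nu_x(a,i,j)$. By \eqref{eq:marg1}--\eqref{eq:mu}, this subnormalized local box is dominated by $P$ and has weight at least $1/(2l_1)$. Exchanging Bob's inputs gives $1/(2l_2)$. $\blacksquare$

\medskip
{\bf Remark:} For a maximally entangled state, $\rho=\Pi/\tr\Pi$ with $\Pi$ a projector. By \eqref{eq:m}, both $\tr\Phi(\Pi)$ and $\tr\Psi(\Pi)$ are at most $\tr\Pi$. Lemmas \ref{lem:key} and \ref{lem:norm} with $Z=\Pi$ then give $1\le\sqrt{2\ep}+\ep\sqrt{l_{\min}}/2$, whence $CF\ge1/(6\sqrt{l_{\min}})$. So these states attain neither exponent of Theorem \ref{thm:opt}.

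Theorem \ref{thm:opt} is proved in Appendix \ref{app:opt}. The exponent $2/3$ comes from balancing two errors. In a block of dimension about $l$, superpositions over subspaces with $K$ elements exclude classical explanations with an error of order $K/l$. They leave out a part of the state of relative weight about $1/K$. A Hardy argument deals with this part, with an error of order $1/K^2$, by coupling it to the next level of the ladder. The two errors agree when $K\sim l^{1/3}$.

\section{Fraction of Determinism in QM}\label{sec:FOD}

Define
\begin{align}
\Delta_{ij}&=\max_x\sum_a|p(a,i|x,1)-p(a,j|x,2)|,\\
\omega_{ij}&=\min_x\sum_a\min\{p(a,i|x,1),p(a,j|x,2)\}\nonumber\\
&=\tfrac12(p_i+q_j-\Delta_{ij}).\label{eq:omega}
\end{align}
The following lemma takes the place of the reverse triangle inequality and the truncation of ensembles in \cite{Joshi}. A related bound, which depends on the purity of the state, is due to Pusey and Rudolph \cite{PuR}.

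\begin{lemma}\label{lem:sum}
$\sum_{i,j}\Delta_{ij}\le\sqrt{l_1(l_1-1)}+\sqrt{l_2(l_2-1)}$. Equivalently, $\sum_{i,j}\omega_{ij}\ge[h(l_1)+h(l_2)]/2$.
\end{lemma}

{\bf Proof.} For any ensemble, the Cauchy--Schwarz inequality gives
\be\label{eq:cs}
\sum_a|\tr\sigma_aA^\dagger B|\le\sqrt{\tr\rho A^\dagger A}\,\sqrt{\tr\rho B^\dagger B}.
\ee
Apply this to both terms of
\[
E_i-F_j=E_i\cdot E_i(\id-F_j)-(\id-E_i)F_j\cdot F_j .
\]
We get $\Delta_{ij}\le\sqrt{p_iu_{ij}}+\sqrt{q_jv_{ij}}$, where
\begin{align*}
u_{ij}&=\tr\rho(\id-F_j)E_i(\id-F_j),\\
v_{ij}&=\tr\rho(\id-E_i)F_j(\id-E_i).
\end{align*}
Summed over all pairs $(i,j)$, the numbers $p_i$, $u_{ij}$, $q_j$, $v_{ij}$ give $l_2$, $l_2-1$, $l_1$, $l_1-1$ respectively. One more use of Cauchy--Schwarz finishes the proof. $\blacksquare$

\medskip
{\bf Proof of Theorem \ref{thm:fod}.} Choose $(i,j)$ with the largest $\omega_{ij}$. For every $x$, some outcome $a_x$ has both $p(a_x,i|x,1)$ and $p(a_x,j|x,2)$ at least $\omega_{ij}/k$. Hence $FOD\ge\omega_{ij}/k$, and Lemma \ref{lem:sum} gives \eqref{eq:fod}.

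For equality we adapt the measurements of Tavakoli et al.\ \cite{Tavakoli}. Let $\rho=\id/l$ on $\mathbb C^l$, and let Bob measure in two mutually unbiased bases. Alice's inputs are the pairs $(i,j)$. Let $X$ project on the negative eigenvector of $E_i-F_j$. Since $\tr E_iF_j=1/l$,
\[
\tr XE_i=\tr(\id-X)F_j=\frac{1-\sqrt{1-1/l}}2=\frac{h(l)}{2l}.
\]
Take $\sigma_a=2X/(kl)$ for half of the $k$ outcomes and $\sigma_a=2(\id-X)/(kl)$ for the rest. On this input, every $a$ has one of its two entries with $i$ and $j$ equal to $h(l)/(kl^2)$. No deterministic box in which Bob answers $(i,j)$ can therefore have larger weight.

For the local example, let the hidden variable $(i,j)$ be uniform and give Bob's answers. On input $(i_0,j_0)$, Alice answers uniformly at random if $(i,j)=(i_0,j_0)$. She answers $1$ if $i=i_0$ and $j\ne j_0$, and $2$ if $i\ne i_0$. For every $a$, one of its entries with $i_0$ and $j_0$ equals $1/(kl_1l_2)$. $\blacksquare$

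\section{CF for Binary Outcomes on Bob's Side}\label{sec:binary}

When Bob has two binary measurements, the only nontrivial facets of the local polytope are of CHSH type \cite{Pironio}. The classical fraction also simplifies: it can be bounded by a flow problem, as we show in Appendix \ref{app:binary}.

\begin{lemma}\label{lem:flow}
If $l_1=l_2=2$, then
\be\label{eq:cut}
CF\ge\min_{S\subset I,\,T\subset J}\Big[\sum_{i\notin S}p_i+\sum_{j\notin T}q_j+\sum_{S\times T}\omega_{ij}\Big].
\ee
\end{lemma}

{\bf Proof of Theorem \ref{thm:binary}.} If $S$ or $T$ is empty, the bracket is at least $1$. If $S=I$ and $T=J$, it is at least $h(2)=2-\sqrt2$ by Lemma \ref{lem:sum}. In the other cases we use $\Delta_{ij}^2\le\tr\rho(E_i-F_j)^2$, which follows from \eqref{eq:cs}.

For $S=\{i\}$ and $T=J$, the bracket equals $(3-\sum_j\Delta_{ij})/2$. Since $\sum_j(E_i-F_j)^2=\id$, we have $\sum_j\Delta_{ij}\le\sqrt2$. The case $S=I$, $T=\{j\}$ is symmetric.

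For $S=\{i\}$ and $T=\{j\}$, the bracket equals $(3-z-\Delta_{ij})/2$, where $z=\tr\rho(E_i+F_j-\id)$. Since $(E_i+F_j-\id)^2+(E_i-F_j)^2=\id$, we have $z+\Delta_{ij}\le\sqrt2$.

In these cases the bracket is thus at least $(3-\sqrt2)/2>2-\sqrt2$. Finally, a box with CHSH value $2\sqrt2$ has $CF\le2-\sqrt2$ by \eqref{eq:bell}. $\blacksquare$

\section{Conclusion}\label{sec:concl}

We have found the optimal quantitative form of the theorem that there is no $2\times n$ pseudo-telepathy. When Bob's measurements have $l$ outcomes, the least relative distance between the quantum and algebraic values of a Bell expression is of order $l^{-2/3}$. It is of order $1/l$ when one of them is unrestricted. The least fraction of determinism is of order $1/(kl^2)$, so a single deterministic box cannot account for the effect.

The constants in Theorems \ref{thm:main} and \ref{thm:opt} do not match. We have also not determined the order for all pairs $(l_1,l_2)$ between the two regimes, nor whether two inputs for Alice suffice to reach $l^{-2/3}$.

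\appendix

\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}

Both constructions use the two-element ensemble behind Hardy's paradox \cite{Hardy}. Let $\ket v,\ket w$ be orthonormal, let $\lambda_v,\lambda_w>0$, and let $\theta=\pm1$. Then
\be\label{eq:hardy}
\lambda_v\proj v+\lambda_w\proj w=\proj\varphi+\proj\chi,
\ee
where
\begin{align*}
\ket\varphi&=\sqrt{\frac{\lambda_v\lambda_w}{\lambda_v+\lambda_w}}\,(\ket v+\theta\ket w),\\
\ket\chi&=\frac{\lambda_v\ket v-\theta\lambda_w\ket w}{\sqrt{\lambda_v+\lambda_w}} .
\end{align*}
Note that $|\langle w|\chi\rangle|^2=\lambda_w^2/(\lambda_v+\lambda_w)$.

\subsection{Part 1}

We also use subspace states and their shifts, familiar from quantum cryptography \cite{AC,CV}. Many levels of equal weight make a boundary term small, as in embezzlement \cite{vDH}.

{\bf One block.} Let $K=2^d$ with $d\ge2$, let $N=K^3$, and let $G=\mathbb F_2^{3d}$. The space $\mathbb C^G$ has the position basis $\ket g$ and the Fourier basis $\ket{\hat z}=N^{-1/2}\sum_g(-1)^{z\cdot g}\ket g$. For a $d$-dimensional subspace $V\subset G$ put
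\begin{align*}
\ket V&=K^{-1/2}\sum_{g\in V}\ket g,\quad
\ket u=(N-1)^{-1/2}\sum_{g\ne0}\ket g,\\
\ket{\xi_V}&=\ket V-\langle u|V\rangle\ket u .
\end{align*}
The vector $\ket V$ has Fourier support $V^\perp$, and
\be\label{eq:close}
\big\|\ket{\xi_V}-\ket V\big\|^2=\frac{(K-1)^2}{K(N-1)}\le K^{-2}.
\ee

Write $\ket{\xi_V}=K^{-1/2}\ket0+\ket{\zeta_V}$. Then $\ket{\zeta_V}$ is orthogonal to $\ket0$ and $\ket u$. Its squared norm $\gamma$ does not depend on $V$, and
\be\label{eq:gamma}
\tfrac{11}{16}\le1-K^{-1}-K^{-2}\le\gamma\le1-K^{-1}.
\ee
Put $\eta=\gamma/(N-2)$, so that $\eta\le K^{-3}$.

Let $\mathbb E$ denote the uniform average over $V$. The invertible linear maps of $G$ permute the vectors $\ket{\zeta_V}$ and act doubly transitively on $G\setminus\{0\}$. Hence $\mathbb E\ket{\zeta_V}$ is a multiple of $\ket u$, and so it vanishes. Likewise $\mathbb E\proj{\zeta_V}$ is a combination of $\id-\proj0$ and $\proj u$. It annihilates $\ket u$ and has trace $\gamma$, so it equals $\eta(\id-\proj0-\proj u)$. Therefore
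\be\label{eq:frame}
\mathbb E\proj{\xi_V}+\eta\proj u=\frac{\proj0}K+\eta\sum_{g\ne0}\proj g .
\ee

Let $e=(1,0,\dots,0)$. Call $\ket0$ and $\ket e$ the {\it roots} of the block, and call the other position vectors its {\it leaves}. Define
\be
\tau=\frac{\proj0+\proj e}K+\eta\sum_{g\ne0,e}\proj g .
\ee
By \eqref{eq:gamma}, $\tr\tau=\gamma+2/K\ge1$. For $s,t\in\{0,e\}$ let $U_{st}\ket g=(-1)^{s\cdot g}\ket{g+t}$. Conjugating \eqref{eq:frame} gives a decomposition into positive terms,
\be\label{eq:tau}
\begin{split}
\tau={}&\mathbb E\,U_{st}\proj{\xi_V}U_{st}^\dagger+\eta\,U_{st}\proj uU_{st}^\dagger\\
&+(K^{-1}-\eta)\proj{t+e}.
\end{split}
\ee
The vector $U_{st}\ket V$ has position support $t+V$ and Fourier support $s+V^\perp$.

{\bf The state.} Bob's space is a direct sum of blocks arranged in levels $r=0,\dots,K-1$. Level $r$ has $n_r=(N/2-1)^{K-1-r}$ blocks. Let $\tilde\rho$ act as $\tau/n_r$ on each block of level $r$, and put $\rho=\tilde\rho/\tr\tilde\rho$. We have $\tr\tilde\rho\ge K$.

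For $r\ge1$, level $r$ has $(N-2)n_r=2n_{r-1}$ leaves, which is the number of roots of level $r-1$. Fix any pairing of these leaves $\ket v$ with these roots $\ket w$. The eigenvalues of $\tilde\rho$ on a pair satisfy
\be\label{eq:ratio}
\frac{\lambda_w}{\lambda_v}=\frac{n_r}{K\eta\,n_{r-1}}=\frac2{K\gamma}.
\ee
Only the leaves of level $0$ and the two roots of level $K-1$ are unpaired.

{\bf Bob's measurements.} Levels appearing in outcome labels are taken modulo $2$. The first measurement has $I=\mathbb Z_2\times G$. It assigns the label $(r,z)$ to $\ket{\hat z}$ in every block of level $r$.

The second has $J=\mathbb Z_2\times G\times\{\pm\}$ and labels an orthonormal basis as follows.
\begin{itemize}
\item If $\ket v$ is a leaf at position $g$ in level $r\ge1$, paired with $\ket w$, then $(\ket v\pm\ket w)/\sqrt2$ has label $(r,g,\pm)$.
\item A leaf at position $g$ in level $0$ has label $(0,g,+)$.
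\item The roots of level $K-1$ have label $(K,0,+)$.
\end{itemize}
Each projector is the sum over the basis vectors with the given label. There are $2N$ and $4N$ outcomes respectively.

Let $I_r\subset I$ and $J_r\subset J$ be the sets of labels beginning with $r$. In the second measurement, a leaf at position $g$ in level $r$ always gives $(r,g,\pm)$, and a root of level $r$ always gives a label in $J_{r+1}$.

{\bf The cover.} For $s,t\in\{0,e\}$ and $\theta=\pm$, let
\begin{align*}
\Omega_{st}&=\{((r,z),(r,g,\pm)):(z+s)\cdot(g+t)=1\},\\
\Omega_\theta&=\{((r,z),(r+1,g,-\theta))\},
\end{align*}
with $r,z,g$ ranging over all values. In $\mathbb F_2$ we have $\sum_{s,t}(z+s)\cdot(g+t)=e\cdot e=1$. So the four sets $\Omega_{st}$ cover all pairs with equal level labels. The two sets $\Omega_\theta$ cover the rest.

{\bf Avoiding $\Omega_{st}$.} Alice decomposes every block by \eqref{eq:tau}. In a block of level $r$, the term indexed by $V$ gets the rectangle
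\begin{align*}
S&=\{r\}\times(s+V^\perp),\\
T&=\big(\{r\}\times(t+V)\times\{\pm\}\big)\cup J_{r+1}.
\end{align*}
This rectangle is disjoint from $\Omega_{st}$. Both $E_S$ and $F_T$ fix $U_{st}\ket V$, so by \eqref{eq:close} these terms together contribute an error of at most $2K^{-2}/n_r$. The second term of \eqref{eq:tau} gets $I\times\emptyset$, with error $\eta/n_r$. The third gets $I_r\times J_{r+1}$, with no error.

Summing over all blocks of the $K$ levels and dividing by $\tr\tilde\rho$, we find
\be
\ep_{st}\le2K^{-2}+K^{-3}\le\tfrac94K^{-2}.
\ee

{\bf Avoiding $\Omega_\theta$.} The operator $\tilde\rho$ is diagonal in the position basis. Alice decomposes it by \eqref{eq:hardy} on each pair and keeps each unpaired vector as a separate term.

The vector $\ket\varphi$ gets the rectangle $I\times(\mathbb Z_2\times G\times\{\theta\})$, with no error. If the leaf of the pair lies in level $r$, then $\ket\chi$ gets $I_r\times J_r$. Its error is $|\langle w|\chi\rangle|^2\le2\lambda_w/(K\gamma)$, by \eqref{eq:ratio}. The leaves of level $0$ get $I_0\times J_0$, with no error. The two top roots get $I\times\emptyset$, with total error $2/K$. All these rectangles are disjoint from $\Omega_\theta$.

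The roots of all levels together have weight $2$ in $\tilde\rho$, so
\be
\ep_\theta\le\frac1K\left(\frac4{K\gamma}+\frac2K\right)\le8K^{-2}.
\ee

By Lemma \ref{lem:cover}, the box defined by these six ensembles has $CF\le25K^{-2}$. Given $l\ge256$, take the largest $K=2^d$ with $4K^3\le l$, and add unused outcomes to reach $l$. Then $K>(l/32)^{1/3}$, so $CF\le25\cdot32^{2/3}\,l^{-2/3}<252\,l^{-2/3}$. For $l<256$ the claimed bound exceeds $1$. $\blacksquare$

\subsection{Part 2}

As in \cite{MV}, we use many Hardy pairs. Here their strengths vary, and in one measurement Bob reports only a single index.

Bob holds $l-1$ qubits in a product state. The $j$-th is in the state $(1-t_j)\proj0+t_j\proj1$, with $t_j=2/(l-j+2)$. In the first measurement he measures every qubit in the basis $(\ket0\pm\ket1)/\sqrt2$ and outputs the string $z\in\{\pm\}^{l-1}$. In the second he uses the basis $\ket0,\ket1$. He outputs the index of the first qubit found in $\ket1$, or $l$ if there is none.

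On input $\theta=\pm$, Alice prepares the tensor product of the ensembles \eqref{eq:hardy}, with $v=0$ and $w=1$. Her outcome is the set $T$ of qubits in the state $\ket\varphi$. Let $S$ be the set of strings equal to $\theta$ on $T$. Then $S\times T$ is disjoint from
\[
\Omega_\theta=\{(z,j):j=l\ \text{ or }\ z_j=-\theta\},
\]
and $\Omega_+\cup\Omega_-=I\times J$.

The first measurement always gives a string in $S$. For the second, the probability that the first $j$ qubits are all found in $\ket0$ is
\[
s_j=\prod_{i\le j}(1-t_i)=\frac{(l-j)(l-j+1)}{l(l+1)} .
\]
Since $|\langle1|\chi\rangle|^2=t_j^2$ on qubit $j$, the error is
\be
\ep_\theta=\sum_{j<l}s_{j-1}t_j^2+s_{l-1}.
\ee
Each of these $l$ terms is less than $4/[l(l+1)]$. Lemma \ref{lem:cover} gives $CF<8/(l+1)$. $\blacksquare$

\section{CF in QM}\label{app:lemmas}

{\bf Proof of Lemma \ref{lem:cover}.} 1) Let $f_{xa}$ and $g_{xa}$ be the indicators of the complements of $S_a$ and $T_a$. Then $w_x\ge1$ on $\Omega_x$ and $C_x=\ep_x$. Now apply \eqref{eq:dual}.

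2) Take optimal $f,g$ in \eqref{eq:dual}. For each $x$ and $t>0$ put
\begin{align*}
\Omega_{x,t}&=\{(i,j):w_x(i,j)>t\},\\
S_a&=\{i:f_{xa}(i)\le t/2\},\\
T_a&=\{j:g_{xa}(j)\le t/2\}.
\end{align*}
By \eqref{eq:w}, $S_a\times T_a$ is disjoint from $\Omega_{x,t}$. Let $\ep_{x,t}$ be the corresponding error \eqref{eq:avoid}. Then
\[
\int_0^\infty1_{\Omega_{x,t}}\,dt=w_x,\qquad\int_0^\infty\ep_{x,t}\,dt=2C_x .
\]
All the sets involved are constant on each of finitely many intervals of $t$, and both integrands vanish for large $t$. Let $\alpha$ consist of $x$ and one of the bounded intervals, and let $c_\alpha$ be its length. $\blacksquare$

\medskip
{\bf Proof of Lemma \ref{lem:key}.} Fix $\alpha$, together with its ensemble and rectangles. Put $Y=Z_\alpha$, $\bar E_a=\id-E_{S_a}$ and $\bar F_a=\id-F_{T_a}$. Let $\ep'$ and $\ep''$ be the two sums in \eqref{eq:avoid}, so that $\ep'+\ep''=\ep_\alpha$.

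The function $m_\alpha$ vanishes on $S_a\times T_a$. Thus $E_{S_a}YF_{T_a}=0$, which means
\be
Y=\bar E_aY+Y\bar F_a-\bar E_aY\bar F_a .
\ee
Take the trace against $\sigma_a$ and sum over $a$. Apply the Cauchy--Schwarz inequality for the form $\sum_a\tr\sigma_aA_a^\dagger B_a$ to each of the three terms:
\begin{align*}
|\tr\rho Y|&\le\sqrt{\ep'\tr\rho Y^\dagger Y}+\sqrt{\ep''\tr\rho YY^\dagger}+\sqrt{\ep'\ep''}\,\|Y\|\\
&\le\sqrt{\ep_\alpha\tr\rho(Y^\dagger Y+YY^\dagger)}+\frac{\ep_\alpha}2\|Y\| .
\end{align*}
Multiply by $c_\alpha$, sum over $\alpha$, and use Cauchy--Schwarz once more. $\blacksquare$

\medskip
{\bf Proof of Lemma \ref{lem:norm}.} Put $D_{\alpha i}=\sum_jm_\alpha(i,j)F_j$, so that $Z_\alpha=\sum_iE_iZD_{\alpha i}$. By \eqref{eq:m}, $D_{\alpha i}^2\le\id$ and $\sum_\alpha c_\alpha D_{\alpha i}^2\le\id$. If $\|E_iZ\|\le r$ for all $i$, then
\[
Z_\alpha^\dagger Z_\alpha=\sum_iD_{\alpha i}Z^\dagger E_iZD_{\alpha i}\le r^2\sum_iD_{\alpha i}^2 .
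\]
This bounds $\|Z_\alpha\|^2$ and $\|\Psi(Z)\|$ by $l_1r^2$. Moreover,
\[
E_i\Phi(Z)E_i=E_iZ\Big(\sum_\alpha c_\alpha D_{\alpha i}^2\Big)Z^\dagger E_i\le r^2E_i .
\]
Every $A\ge0$ satisfies the pinching inequality $A\le l_1\sum_iE_iAE_i$, because $\|\sum_iA^{1/2}E_i\psi\|^2\le l_1\sum_i\|A^{1/2}E_i\psi\|^2$. Hence $\|\Phi(Z)\|\le l_1r^2$.

The second half follows by taking adjoints and exchanging Bob's two measurements. $\blacksquare$

\section{CF for $l=2$}\label{app:binary}

{\bf Proof of Lemma \ref{lem:flow}.} By the max-flow min-cut theorem, the right side of \eqref{eq:cut} is the maximum of $\sum_{i,j}\mu_{ij}$ subject to
\[
0\le\mu_{ij}\le\omega_{ij},\quad\sum_j\mu_{ij}\le p_i,\quad\sum_i\mu_{ij}\le q_j .
\]
Fix such a $\mu$. By \eqref{eq:dual}, it suffices to prove that
\be\label{eq:goal}
C_x\ge\sum_{i,j}\mu_{ij}w_x(i,j)
\ee
for every $x$ and all $f,g\ge0$. We drop the index $x$ from $f$, $g$, $w$ and $C$.

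Moving a constant from $g_a$ to $f_a$ leaves $w$ unchanged, and by no-signalling it leaves $C$ unchanged. So we may assume $\min_jg_a(j)=0$ for all $a$. Then $f_a(i)\ge r_i:=\min_jw(i,j)$. Subtract $r_i$ from every $f_a(i)$. This lowers the left side of \eqref{eq:goal} by $\sum_ir_ip_i$, and the right side by no more. It is therefore enough to treat the case in which every row of $w$ contains a zero.

The same step for the columns preserves these zeros. Since $w$ is a $2\times2$ matrix, it then has at most one nonzero entry in each row and each column. Consequently
\begin{align*}
C&\ge\sum_{w(i,j)>0}\sum_a\big[f_a(i)p(a,i|x,1)+g_a(j)p(a,j|x,2)\big]\\
&\ge\sum_{i,j}w(i,j)\,\omega_{ij}\ge\sum_{i,j}w(i,j)\,\mu_{ij}.\qquad\blacksquare
\end{align*}

\end{document}
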